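\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\DD}{\mathsf D}
\newcommand{\KK}{\mathsf K}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[The bound in the Structure Theorem for Sets of Lengths]{The order of magnitude of the bound in the Structure Theorem for Sets of Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

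\begin{abstract}
Let $H$ be a Krull monoid having a finite class group $G$ and prime divisors in all classes. The sets of lengths of $H$ are almost arithmetical multiprogressions with a common bound, and the groups for which this bound can be taken to be zero are known. We prove that the bound $36\,\DD(G)^3$ always suffices, where $\DD(G)$ is the Davenport constant, and that the exponent three is optimal. We also give a lower estimate for every group, which has the correct order of magnitude for $p$-groups of bounded rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Krull monoid whose class group $G$ is finite and has prime divisors in all classes. The set of lengths $\LL(a)$ of an element $a\in H$ consists of all $k$ such that $a$ is a product of $k$ irreducibles. The system of all these sets coincides with the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$. If $|G|\le 2$, it consists of singletons, so suppose that $|G|\ge3$.

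According to the Structure Theorem for Sets of Lengths, every $L\in\mathcal L(G)$ is an AAMP (almost arithmetical multiprogression, see Definition \ref{def}). This means that $L$ is periodic, apart from an initial part and an end part whose sizes are at most some bound $M$ independent of $L$. The difference of the AAMP can be chosen in the set of minimal distances $\Delta^*(G)$, which is a subset of the set of distances $\Delta(G)$. For a finite set $\Delta$ with $\Delta^*(G)\subset\Delta\subset\N$, we denote by
\[
\MM(G,\Delta)
\]
the smallest $M\in\N_0$ such that every $L\in\mathcal L(G)$ is an AAMP with difference in $\Delta$ and bound $M$.

Geroldinger and Schmid \cite[Theorem 1.1]{GS} characterized the groups for which the Structure Theorem takes one of three special forms. The third part of their theorem states that $\MM(G,\Delta)=0$ if and only if $G$ is cyclic of order at most six or embeds into $C_2^3$ or into $C_3^2$. For the remaining groups little is known about the size of the bound. Geroldinger and Grynkiewicz \cite{GG} proved an explicit upper estimate in terms of the Davenport constant $D=\DD(G)$, with differences in $\Delta(G)$; it has the form $\exp(O(D^2\log D))$. Schmid \cite[Section 6]{Sc16} showed by an example that the dependence on $D$ is at least quadratic, and he raised the problem of finding its order of magnitude. Recent work treats the individual groups $C_3^3$ and $C_4^3$ (\cite{GHZ,GLY}).

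Our main result extends the characterization of the bound zero to a two-sided estimate for all groups. Here $\KK(G)$ is the cross number and $\mathsf r(G)$ is the rank of $G$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for every finite abelian group $G$ with $|G|\ge3$ and every finite set $\Delta$ with $\Delta^*(G)\subset\Delta\subset\N$.
\begin{enumerate}
\item If $\Delta(G)\subset\Delta$, then $\MM(G,\Delta)\le 72\,\KK(G)\DD(G)^2\le 36\,\DD(G)^3$.
\item $\MM(G,\Delta)\le 72\,\KK(G)\DD(G)|G|$.
\item $\MM(G,\Delta)+1\ge c\,\exp(G)\big(\exp(G)+\mathsf r(G)^2\big)$.
\end{enumerate}
\end{theorem}

We write $\MM(G)=\MM(G,\Delta(G))$, which is the quantity estimated in \cite{GG}. The second statement of the next corollary solves Schmid's problem for Krull monoids with prime divisors in all classes. The notation $\asymp$ means that the quotient of the two sides lies between two positive constants.

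\begin{corollary}\label{cor}
Let $G$, $\Delta$, and $c$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\MM(G,\Delta)+1\ge c\,\DD(G)$. In particular, for every $M\in\N_0$ only finitely many groups satisfy the Structure Theorem with bound $M$.
\item We have $\MM(C_4^r)\asymp r^3$ as $r\to\infty$, and
\[
\max\{\MM(G)\mid \DD(G)\le D\}\asymp D^3\qquad\text{as } D\to\infty .
\]
\item For $p$-groups we have $\MM(G)+1\asymp\DD(G)^2$, with constants depending only on the rank. If $G$ is cyclic of prime power order, then $\MM(G,\Delta)+1\asymp|G|^2$ with absolute constants.
\end{enumerate}
\end{corollary}

The theorem of Geroldinger and Grynkiewicz makes no assumption on the distribution of the prime divisors, and the class group may be infinite. We obtain a polynomial bound in this generality too.

\begin{theorem}\label{general}
Let $H$ be a Krull monoid that is not half-factorial, and let $G_0$ be the set of classes containing prime divisors. If $\DD(G_0)<\infty$, then every set of lengths of $H$ is an {\rm AAMP} with difference in $\Delta(G_0)$ and bound $36\,\DD(G_0)^4$.
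\end{theorem}

Section \ref{sec2} fixes the notation and lists the known results that we use. The proofs are in Section \ref{sec3}. The upper estimates rest on the fact that the residue class of any length can be reached by refactoring a short subsequence (Lemma \ref{residue}), and the lower estimates come from explicit examples. The questions that remain open are stated in Remark \ref{rem}.

\section{Background on sets of lengths}\label{sec2}

Our notation follows \cite{GHK,GS}. For real numbers $a,b$ we put $[a,b]=\{x\in\Z\mid a\le x\le b\}$. For a finite nonempty set $L\subset\Z$, we put $\diam L=\max L-\min L$, and $\Delta(L)$ is the set of differences of consecutive elements of $L$.

\smallskip
\noindent{\bf Zero-sum sequences.}
Let $G$ be an additive abelian group and $G_0\subset G$. A \emph{sequence} over $G_0$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\mathcal F(G_0)$, and divisibility of sequences always refers to this monoid. We write $|S|=\ell$ for the length, $\sigma(S)$ for the sum, $\supp(S)$ for the support, and $\mathsf v_g(S)$ for the multiplicity of $g$. The sequences with sum zero form the monoid $\mathcal B(G_0)$. Its atoms are the minimal zero-sum sequences, and the \emph{Davenport constant} $\DD(G_0)$ is the supremum of their lengths.

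Suppose that $G$ is finite and nontrivial. Then every sequence of length at least $\DD(G)$ is divisible by an atom, and $\exp(G)\le\DD(G)\le|G|$. The \emph{cross number} of $S$ is $\mathsf k(S)=\sum_{i=1}^{\ell}1/\ord(g_i)$, and $\KK(G)$ is the largest cross number of an atom. Clearly, $1\le\KK(G)\le\DD(G)/2$.

\smallskip
\noindent{\bf Factorizations.}
A factorization $z$ is a formal product of atoms. We denote the number of its atoms by $|z|$ and their product by $\pi(z)$. For $A\in\mathcal B(G_0)$ we have $\LL(A)=\{|z|\mid\pi(z)=A\}$. If $B\in\mathcal B(G_0)$ divides $A$, then $AB^{-1}\in\mathcal B(G_0)$ and $\LL(B)+\LL(AB^{-1})\subset\LL(A)$. We put
\[
\mathcal L(G_0)=\{\LL(A)\mid A\in\mathcal B(G_0)\},\qquad \Delta(G_0)=\bigcup_{L\in\mathcal L(G_0)}\Delta(L),
\]
and $\Delta^*(G)=\{\min\Delta(G_1)\mid G_1\subset G,\ \Delta(G_1)\ne\emptyset\}$.

If $H$ is a Krull monoid and $G_0$ is the set of classes containing prime divisors, then the system of sets of lengths of $H$ equals $\mathcal L(G_0)$ (\cite[Theorem 3.4.10]{GHK}). The same holds for transfer Krull monoids over $G_0$, so our results cover them as well. Half-factoriality means that $\Delta(G_0)=\emptyset$. Otherwise we have $\min\Delta(G_0)=\gcd\Delta(G_0)$ (\cite[Proposition 1.4.4]{GHK}).

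\begin{definition}\label{def}
Let $d\in\N$ and $M\in\N_0$. A finite set $L\subset\Z$ is an {\rm AAMP} with \emph{difference} $d$ and \emph{bound} $M$ if there are $y\in\Z$ and a set $\mathcal D$ with $\{0,d\}\subset\mathcal D\subset[0,d]$ such that
\[
L=y+(L'\cup L^*\cup L'')\subset y+\mathcal D+d\Z ,
\]
where $L^*\neq\emptyset$, $L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$, $L'\subset[-M,-1]$, and $L''\subset\max L^*+[1,M]$.
\end{definition}

\begin{proposition}\label{known}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r=n$ and $|G|\ge3$.
\begin{enumerate}
\item $1\in\Delta^*(G)$.
\item $\DD(G)\le n(1+\log(|G|/n))$ and $\KK(G)\le1+\log|G|$.
\item If $G$ is a $p$-group, then $\DD(G)=1+\sum_{i=1}^r(n_i-1)$ and $\KK(G)\le r+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Sections 5.5 and 6.8]{GHK}.
\end{proof}

We handle AAMPs by means of the following criterion.

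\begin{lemma}\label{criterion}
Let $L\subset\Z$ be finite and nonempty, $d,D\in\N$, and $M\in\N_0$. If $L$ is an {\rm AAMP} with difference $d$ and bound $M$, then
\begin{equation}\label{sat}
(L+d\Z)\cap[\min L+M,\max L-M]\subset L .
\end{equation}
Conversely, if \eqref{sat} holds and $\Delta(L)\subset[1,D]$, then $L$ is an {\rm AAMP} with difference $d$ and bound $M+D$.
\end{lemma}

\begin{proof}
Put $I=[\min L+M,\max L-M]$. In Definition \ref{def} we have $I\subset y+[0,\max L^*]$, which gives the first claim.

Now suppose that \eqref{sat} holds. If $L\cap I\ne\emptyset$, let $y$ and $y'$ be its minimum and maximum. Otherwise let $y=y'$ be the largest element of $L$ not exceeding $\min L+M$. In both cases we have $y\le\min L+M+D$, $y'\ge\max L-M-D$, and $(L+d\Z)\cap[y,y']\subset L$. Thus we can take $\mathcal D=(L-y+d\Z)\cap[0,d]$ and $L^*=(L\cap[y,y'])-y$.
\end{proof}

\section{Upper and lower estimates for the bound}\label{sec3}

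We begin with the upper estimates. Since $\LL(0^mA)=m+\LL(A)$, the element $0$ may be discarded, and then all atoms have length at least two. Up to Proposition \ref{upper} we work in either of the following two settings.
\begin{itemize}
\item[(F)] $G$ is finite with $|G|\ge3$, and $G_0=G\setminus\{0\}$. We put $D=\DD(G)\ge3$, $K=\KK(G)$, $\beta=2D$, and $\mu(s)=(s+D)K+D^2/2$.
\item[(A)] $G$ is arbitrary, $G_0\subset G\setminus\{0\}$, and $3\le\DD(G_0)<\infty$. We put $D=\DD(G_0)$, $\beta=D^2$, and $\mu(s)=sD$.
\end{itemize}
A \emph{move} replaces a factorization $uy$ by a factorization $u'y$, where
\[
\pi(u)=\pi(u'),\qquad|\pi(u)|\le\beta,\qquad\text{and}\qquad\big||u|-|u'|\big|\le D-2 .
\]
The first lemma is known. In setting (A) it is the usual bound for the catenary degree (\cite[Section 3.4]{GHK}). In setting (F) it corresponds to Derksen's degree bound for syzygies of invariants \cite{De}, which Domokos \cite{Do} applied to zero-sum sequences. We include a short direct proof.

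\begin{lemma}\label{moves}
Any two factorizations $z,z'$ of an element $A\in\mathcal B(G_0)$ are connected by a finite chain of moves.
\end{lemma}

\begin{proof}
We use induction on $|A|$ and may suppose that $z\ne z'$, so that $|z|,|z'|\ge2$. By the induction hypothesis, factorizations of $A$ having an atom in common are connected.

\smallskip
\noindent CASE 1: Setting (A).

If $|z|,|z'|\le D$, then a single move suffices. Suppose that $|z|>D$. An atom $U$ of $z'$ divides a product of at most $|U|\le D$ atoms of $z$. Hence some factorization of $A$ contains both $U$ and an atom of $z$, and it is connected to $z$ and to $z'$.

\smallskip
\noindent CASE 2: Setting (F).

If $|A|\le2D$, then $|z|,|z'|\le D$ and a single move suffices. Let $A=g_1\cdot\ldots\cdot g_\ell$ with $\ell\ge2D+1$, and write $g_I=\prod_{i\in I}g_i$. For $I\subset[1,\ell]$ with $|I|=D$, let $Z_I$ be the set of factorizations of $A$ containing an atom that divides $g_I$. These sets are nonempty, and every factorization of $A$ lies in one of them.

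Let $|I|=|J|=D$ and $|I\cup J|\le D+1$. Then $Ag_{I\cup J}^{-1}$ is divisible by an atom $V$. For every atom $U$ dividing $g_{I\cup J}$, there is a factorization of $A$ divisible by $UV$. Hence all elements of $Z_I\cup Z_J$ are connected to the factorizations containing $V$, and so to each other. One can pass from any $D$-element set to any other by exchanging one element at a time, and the claim follows.
\end{proof}

In particular, $\Delta(G_0)\subset[1,D-2]$. For $\delta\in[1,D-2]$, a \emph{switch with gap} $\delta$ is a sequence $P\in\mathcal B(G_0)$ such that $|P|\le\beta$ and $\LL(P)$ contains two elements with difference $\delta$. For $m\in\N_0$, we call a sequence $S\in\mathcal F(G_0)$ \emph{$m$-congruent} if, for every zero-sum divisor $C$ of $S$, the set $\LL(C)$ lies in one coset of $m\Z$. This property passes to divisors of $S$. By Lemma \ref{moves},
\begin{equation}\label{local}
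S\text{ is $m$-congruent}\iff\text{all gaps of all switches dividing $S$ lie in }m\Z .
\end{equation}
Thus, if $m>D-2$, every $m$-congruent sequence is $0$-congruent.

Next we estimate the effect of removing a short subsequence. The subsets of $G$ defined by characters in the following proof are weakly half-factorial sets in the sense of \cite{RS}.

\begin{lemma}\label{removal}
Let $A\in\mathcal B(G_0)$ and $s\in\N$.
\begin{enumerate}
\item If $A=BC$ with $B,C\in\mathcal B(G_0)$ and $|B|\le s$, then
\[
\max\LL(C)\ge\max\LL(A)-s\quad\text{and}\quad\min\LL(C)+\max\LL(B)\le\min\LL(A)+\mu(s).
\]
\item If $X\mid A$, $|X|\le s$, and $AX^{-1}$ is $0$-congruent, then $\diam\LL(A)\le\mu(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $z$ be a factorization of $A$. Then $B$ divides a product $W$ of $j\le|B|$ atoms of $z$, and $C=(AW^{-1})(WB^{-1})$. Taking $z$ of maximal length we obtain
\begin{equation}\label{maxloss}
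\max\LL(C)\ge\max\LL(A)-|B| .
\end{equation}
Taking $z$ of minimal length we obtain
\begin{equation}\label{minloss}
\min\LL(C)\le\min\LL(A)-j+\min\LL(WB^{-1}).
\end{equation}
In setting (A) it remains to note that $\min\LL(WB^{-1})+\max\LL(B)\le|W|\le sD$.

In setting (F) we claim that
\begin{equation}\label{cross}
\min\LL(R)\le\mathsf k(R)+D^2/2\qquad\text{for all }R\in\mathcal B(G_0).
\end{equation}
For a character $\chi$ of $G$, let $R_\chi$ be the subsequence of all terms $g$ of $R$ with $\chi(g)=e^{2\pi i/\ord(g)}$. For fixed $g$, this equation holds for a proportion $1/\ord(g)$ of all characters. So the average of $|R_\chi|$ is $\mathsf k(R)$. If $\mathsf k(R)\ge D$, then some $R_\chi$ is therefore divisible by an atom $U$. From $1=\chi(\sigma(U))=e^{2\pi i\,\mathsf k(U)}$ we infer that $\mathsf k(U)\ge1$. Hence, after splitting off at most $\mathsf k(R)$ atoms, we are left with a zero-sum sequence of cross number less than $D$. Its length is less than $\exp(G)D\le D^2$, and \eqref{cross} follows.

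Since $\mathsf k(WB^{-1})\le jK$ and $K\ge1$, \eqref{minloss} and \eqref{cross} yield
\begin{equation}\label{minF}
\min\LL(C)\le\min\LL(A)+|B|(K-1)+D^2/2 .
\end{equation}
Adding $\max\LL(B)\le|B|$ gives the assertion.

\smallskip
2. In setting (A), let $B$ be a product of at most $s$ atoms of a shortest factorization of $A$ such that $X\mid B$, and put $C=AB^{-1}$. Then $\LL(C)$ is a singleton whose element is at most $\min\LL(A)$. Since $|B|\le sD$, the assertion follows from \eqref{maxloss}.

In setting (F), let $C$ be a longest zero-sum divisor of $AX^{-1}$, and put $B=AC^{-1}$. Then $|B|\le s+D$ and $\LL(C)$ is a singleton. Now \eqref{maxloss} and \eqref{minF} give $\diam\LL(A)\le|B|K+D^2/2\le\mu(s)$.
\end{proof}

The following lemma is the key step. It says that the residue class of a given length can always be reached by refactoring one short subsequence, regardless of how the rest is factored.

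\begin{lemma}\label{residue}
Let $A\in\mathcal B(G_0)$, $x\in\LL(A)$, and $d\in\N$. There are a zero-sum divisor $B$ of $A$ and a nonempty set $Y\subset\LL(B)$ such that
\[
|B|\le(d-1)\beta,\qquad\diam Y\le(d-1)(D-2),\qquad\LL(AB^{-1})\subset x-Y+d\Z .
\]
\end{lemma}

\begin{proof}
Let $B$ be a zero-sum divisor of $A$ and $Y\subset\LL(B)$. Call $(B,Y)$ \emph{$k$-admissible} if
\begin{itemize}
\item $|B|\le k\beta$ and $\diam Y\le k(D-2)$,
\item $Y$ meets at least $k+1$ residue classes modulo $d$, and
\item $\LL(AB^{-1})$ meets $x-Y+d\Z$.
\end{itemize}
The pair $(1,\{0\})$ is $0$-admissible. Choose a $k$-admissible pair $(B,Y)$ with $k$ maximal. Then $k\le d-1$, and it remains to show that $\LL(AB^{-1})$ is contained in $T=x-Y+d\Z$.

Assume that it is not. By Lemma \ref{moves} there is a move from a factorization $uy$ of $AB^{-1}$ to a factorization $u'y$ such that $|uy|\in T$ and $|u'y|\notin T$. We put
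\[
B'=B\pi(u)\qquad\text{and}\qquad Y'=Y+\{|u|,|u'|\}\subset\LL(B').
\]
The residue class of $x-|y|$ is met by $Y+|u|$ but not by $Y+|u'|$. So $Y'$ meets more classes than $Y$ does, and the element $|y|$ of $\LL(AB'^{-1})$ lies in $x-Y'+d\Z$. Thus $(B',Y')$ is $(k+1)$-admissible, a contradiction.
\end{proof}

We also need a lemma on subset sums. Results on consecutive subset sums are well known (see, e.g., Lev \cite{Le}), and the argument with residue classes used below is standard. We prove a version in which the summands are chosen one after another. For a sequence $F$ of integers, $\Sigma_0(F)$ denotes the set of sums of all its subsequences, including the empty one.

\begin{lemma}\label{sums}
Let $h\in\N$, and let $\mathcal S$ be a set of sequences over $[1,h]$ containing the empty sequence. Suppose that, for every $F\in\mathcal S$ with $|F|<16h$ and every $m\ge2$, there is an $a\in[1,h]$ with $m\nmid a$ and $Fa\in\mathcal S$. Then there is an $F\in\mathcal S$ with $|F|\le16h$ such that $\Sigma_0(F)$ contains $h$ consecutive integers.
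\end{lemma}

\begin{proof}
Choose an element of $\mathcal S$ of length $12h$. By ordering its terms we can write it as $F_1F_2E_1E_2$, where $|F_i|=2h$ and $|E_i|=4h$, and where, for some $\alpha\in[1,h]$, the terms of $F_1F_2$ are at most $\alpha$ and the terms of $E_1E_2$ are at least $\alpha$.

Let $F$ be a sequence over $[1,h]$ with $|F|\ge2h$. Call $m\in[1,h]$ \emph{deficient} for $F$ if fewer than $m$ terms of $F$ are not divisible by $m$. The number $1$ is deficient. Let $m$ and $m'$ be deficient, neither dividing the other. Then at most $m+m'-2<2h$ terms are not divisible by $\lcm(m,m')$. Hence $\lcm(m,m')$ divides some term and is at most $h$. As $\lcm(m,m')\ge m+m'$, it is deficient. Therefore the largest deficient number $m(F)$ is a multiple of all deficient numbers. Since $m(F)$ divides a term of $F$, we have $m(F_i)\le\alpha$.

If $m(F)\ge2$ and we append to $F$ exactly $m(F)$ terms not divisible by $m(F)$, then the largest deficient number drops to a proper divisor of $m(F)$. Iterating, we extend $F_1$ and then $F_2$, by fewer than $2\alpha$ terms each, to sequences $F_1'$ and $F_2'$ with $m(F_i')=1$. By the hypothesis this can be done in such a way that $F_1'F_2'E_1E_2\in\mathcal S$, and this sequence has length at most $16h$. The sums $f_i=\sigma(F_i')$ and $s_i=\sigma(E_i)$ satisfy
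\begin{equation}\label{fs}
f_i\le4\alpha h-h\qquad\text{and}\qquad s_i\ge4\alpha h .
\end{equation}

We claim that $\Sigma_0(F_i')+m\Z=\Z$ for every $m\in[1,h]$. Let $e\Z$ be the stabilizer of $\Sigma_0(F_i')+m\Z$, where $e\mid m$, and assume that $e\ge2$. The image of $\Sigma_0(F_i')$ in $\Z/e\Z$ has trivial stabilizer, and hence so has the image of $\Sigma_0(F)$ for every $F\mid F_i'$. So, when we build up $F_i'$ term by term, each term not divisible by $e$ enlarges this image. There are at least $e$ such terms, which is impossible. Thus $e=1$, as claimed.

If a finite set $T\subset\Z$ meets all classes modulo $a$, then $|T+\{0,a\}|\ge|T|+a$, as one sees from the largest element of $T$ in each class. Consequently, the subset $T_i=\Sigma_0(F_i'E_i)$ of $[0,f_i+s_i]$ has more than $s_i$ elements, so it omits at most $f_i$ elements of this interval.

Let $t\in[f_1+f_2,s_1+s_2]$. The number of representations $t=t_1+t_2$ with $t_i\in[0,f_i+s_i]$ equals
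\[
1+\min\{t,\ f_1+s_1,\ f_2+s_2,\ f_1+f_2+s_1+s_2-t\},
\]
and this exceeds $f_1+f_2$ by \eqref{fs}. Hence $t\in T_1+T_2=\Sigma_0(F_1'F_2'E_1E_2)$. By \eqref{fs}, the interval $[f_1+f_2,s_1+s_2]$ has more than $h$ elements.
\end{proof}

\begin{proposition}\label{upper}
Let $A\in\mathcal B(G_0)$, $L=\LL(A)$, and $s=35\beta D$. Suppose that $\diam L>\mu(s)$. Then there are $d\in[1,D-2]$ and $X\mid A$ with $|X|\le33\beta D$ such that $AX^{-1}$ is $d$-congruent but not $0$-congruent, and
\begin{equation}\label{middle}
(L+d\Z)\cap[\min L+\mu(s),\ \max L-s]\subset L .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{removal}.2,
\begin{equation}\label{long}
\text{there is no $X\mid A$ with $|X|\le s$ such that $AX^{-1}$ is $0$-congruent.}
\end{equation}
For $m\in\N$ we put $f(m)=m+32D(1-1/m)$. This function is increasing. Let $d$ be the largest element of $[1,D-2]$ for which there is an $X\mid A$ such that $|X|\le\beta f(d)$ and $AX^{-1}$ is $d$-congruent. It exists because $A$ is $1$-congruent. We fix such an $X$. Then $|X|\le33\beta D$, and $AX^{-1}$ is not $0$-congruent by \eqref{long}. With $h=\lfloor(D-2)/d\rfloor$ we have
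\begin{equation}\label{budget}
f(d)+d+16h\le f(d)+d+16D/d=f(2d)\le34D .
\end{equation}

Let $x\in L$, and let $B$ and $Y$ be as in Lemma \ref{residue}. Let $X'$ be the least common multiple of $X$ and $B$ in $\mathcal F(G_0)$, and put $S=AX'^{-1}$. Then $|X'|\le\beta(f(d)+d)$ and $S$ is $d$-congruent. It suffices to prove the following two assertions.
\begin{enumerate}
\item[{\bf A1.}] There are a zero-sum divisor $Q$ of $S$ and a $q\in\N_0$ such that $|BQ|\le s$ and $\{q,q+d,\ldots,q+Dd\}\subset\LL(Q)$.
\item[{\bf A2.}] Every $t\in[\min L+\mu(s),\max L-s]$ with $t\equiv x\pmod d$ lies in $L$.
\end{enumerate}

\smallskip
\emph{Proof of {\bf A1}.} Let $\mathcal S$ be the set of sequences $a_1\cdot\ldots\cdot a_k$ over $[1,h]$ for which there are switches $P_i$ with gap $da_i$ such that $T=P_1\cdot\ldots\cdot P_k$ divides $S$. We check the hypothesis of Lemma \ref{sums}. Let $k<16h$ and $m\ge2$. By \eqref{budget},
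\[
|X'T|\le\beta f(2d)\le\min\{\beta f(md),\,s\}.
\]
Hence $ST^{-1}=A(X'T)^{-1}$ is not $md$-congruent. Indeed, for $md\le D-2$ this follows from the maximality of $d$, and for $md>D-2$ it follows from \eqref{long}. By \eqref{local}, $ST^{-1}$ is divisible by a switch having a gap that is not a multiple of $md$. Since $S$ is $d$-congruent, this gap equals $da$ with $a\in[1,h]$ and $m\nmid a$, as required.

So there is an $F\in\mathcal S$ with $|F|\le16h$ such that $\Sigma_0(F)$ contains $h$ consecutive integers. We have $|X'|+(16h+D)\beta\le s$ by \eqref{budget}. Thus \eqref{long} and \eqref{local} allow us to append $D$ further terms to $F$ without leaving $\mathcal S$. Each new term lies in $[1,h]$, so it prolongs the run of consecutive subsums by at least one. The product $Q$ of the corresponding switches has the required properties, because $\LL(Q)$ contains a translate of the dilation by $d$ of the set of subsums.

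\smallskip
\emph{Proof of {\bf A2}.} Since $B\mid X'$ and $Q\mid S$, we can write $A=BQC$ with $C\in\mathcal B(G_0)$. Put $t'=t-q-\max Y$. As $q+\max Y\in\LL(BQ)$, Lemma \ref{removal}.1 shows that $\min\LL(C)\le t'\le\max\LL(C)$. The distances of $\LL(C)$ are at most $D-2$, so there is an $\ell\in\LL(C)$ with $0\le t'-\ell\le D-2$.

Now $q+\ell\in\LL(AB^{-1})$. By the choice of $B$ and $Y$ there is a $b\in Y$ with $b+q+\ell\equiv x\equiv t\pmod d$. Thus
\[
t-b-q-\ell=(t'-\ell)+(\max Y-b)
\]
is a multiple of $d$ lying in $[0,d(D-2)]$. By {\bf A1} we have $t-b-\ell\in\LL(Q)$, and therefore $t\in\LL(B)+\LL(Q)+\LL(C)\subset L$.
\end{proof}

We turn to the lower estimates. In Lemma \ref{test} and in the four propositions after it, $G$ is a finite abelian group with $|G|\ge3$, and $\Delta$ is a finite set with $\Delta^*(G)\subset\Delta\subset\N$.

\begin{lemma}\label{test}
Let $V\in\mathcal B(G)$ with $\gcd\Delta(\supp(V))=1$, and let $t\in\N$. Suppose that, for every $N\in\N$, the set $L=\LL(V^N)$ omits $\min L+t$ or $\max L-t$. Then $\MM(G,\Delta)>t$.
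\end{lemma}

\begin{proof}
Since $\min\Delta(\supp(V))=1$, there is a zero-sum sequence $P$ over $\supp(V)$ having two consecutive lengths. Put $k=2t+\max\Delta$ and choose $N$ with $P^k\mid V^N$. Then $L=\LL(V^N)$ contains $k+1$ consecutive integers. Hence $\diam L\ge2t$, and $L+d\Z=\Z$ for all $d\in\Delta$. If $L$ were an AAMP with difference in $\Delta$ and bound $t$, then Lemma \ref{criterion} would give $[\min L+t,\max L-t]\subset L$, a contradiction.
\end{proof}

\begin{proposition}\label{cyclic}
If $G$ has an element of order $n\ge55$, then $\MM(G,\Delta)>n^2/486$.
\end{proposition}

\begin{proof}
Let $\ord(g)=n$, $x=\lfloor n/3\rfloor+1$, $v=3x-n\in[1,3]$, and $g'=-xg$. A sequence $g^i(g')^k$ has sum zero if and only if $i\equiv xk\pmod n$. Since $v<x$ and $2x<n$, the sequences
\[
P_0=g^n,\qquad P_1=g^xg',\qquad P_2=g^v(g')^3
\]
are atoms, and every other atom over $\{g,g'\}$ has $k\ge3$ and $i<v$. The equation $P_1^3=P_0P_2$ shows that $1\in\Delta(\{g,g'\})$. The map $\phi\big(g^i(g')^k\big)=(3i-vk)/n$ is a homomorphism from $\mathcal B(\{g,g'\})$ to $\Z$. It takes the values $3,1,0$ on $P_0,P_1,P_2$, and it is negative on all other atoms.

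Consider a factorization $z=P_0^{p_0}P_1^{p_1}P_2^{p_2}W_1\cdot\ldots\cdot W_w$ of $P_2^N$, where the $W_\nu$ are atoms other than $P_0,P_1,P_2$. Put $j=3p_0+p_1$ and $\theta=n/(3v)>6$. Applying $\phi$ we get $w\le j$. Counting the terms equal to $g$ and dividing by $v$, we get
\[
N=j\theta+\frac{p_1}{3}+p_2+\sum_{\nu=1}^w\frac{\mathsf v_g(W_\nu)}{v}.
\]
Hence
\[
N-|z|=j\theta-p_0-\frac{2p_1}{3}-\sum_{\nu=1}^w\Big(1-\frac{\mathsf v_g(W_\nu)}{v}\Big)\in\big[\,j(\theta-5/3),\ j\theta\,\big].
\]
In particular, $\max\LL(P_2^N)=N$. Let $j_0=\lfloor\theta/2\rfloor-1$ and $t=\lfloor j_0\theta\rfloor+1$. Then
\[
j_0\theta<t<j_0\theta+\theta/6\le(j_0+1)(\theta-5/3),
\]
and so $N-t\notin\LL(P_2^N)$. Since $t>(\theta/2-2)\theta\ge\theta^2/6\ge n^2/486$, Lemma \ref{test} gives the assertion.
\end{proof}

\begin{proposition}\label{mixed}
Let $p$ be a prime, let $q\ge3$ be a multiple of $p$ with $q\ne2p$, and let $d\ge3$ be coprime to $\nu=q/p-2$. If $G$ contains a subgroup isomorphic to $C_p^{d+1}\oplus C_q$, then $\MM(G,\Delta)>q(d-1)^2/2-d$.
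\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_{d+1},g$ be independent with $\ord(e_i)=p$ and $\ord(g)=q$. We put
\[
a=g+e_1+\ldots+e_{d+1},\qquad b=-g,\qquad E=e_1\cdot\ldots\cdot e_{d+1},
\]
and $U_j=(ab)^jE^{p-j}$ for $j\in[1,p]$. A sequence $S$ over $\supp(U_1)$ has sum zero if and only if $\mathsf v_a(S)\equiv\mathsf v_b(S)\pmod q$ and $\mathsf v_{e_i}(S)\equiv-\mathsf v_a(S)\pmod p$ for all $i$. Hence the atoms are $e_i^p$, $a^q$, $b^q$, and the $U_j$ with $j<q$.

The equation $U_1^2=U_2E^p$ gives two lengths with difference $d$. If $q>p$, then $U_p^{q/p}=a^qb^q$ gives the difference $\nu$. If $q=p$, then $U_1U_{p-1}=a^pb^pE^p$ gives the difference $d+1$. Thus $\gcd\Delta(\supp(U_1))=1$.

Let $z$ be a factorization of $U_1^N$ containing $k$ atoms of the form $U_j$ and $x$ atoms $a^q$. Then $z$ contains $x$ atoms $b^q$. The indices $j$ add up to $N-qx$, so $k\le N-qx$. Counting the terms $e_i$, we see that each $e_i^p$ occurs exactly $u=N-k-qx/p$ times, and $u\ge qx(1-1/p)\ge qx/2$. Since $\nu\le q/2$, we obtain
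\[
|z|-N=k+2x+(d+1)u-N=du-\nu x\ge(d-1)qx/2 .
\]
In particular, $\min\LL(U_1^N)=N$. If $|z|-N\equiv\nu\pmod d$, then $x\equiv-1\pmod d$, and hence $|z|-N\ge q(d-1)^2/2$. So Lemma \ref{test} applies to the largest integer $t<q(d-1)^2/2$ with $t\equiv\nu\pmod d$.
\end{proof}

The next example uses the familiar device of adding two progressions with coprime differences.

\begin{proposition}\label{two}
If $d\ge3$ and $G$ contains a subgroup isomorphic to $C_2^{2d+1}$, then $\MM(G,\Delta)>d^2-3d+1$.
\end{proposition}

\begin{proof}
If $e_1,\ldots,e_k$ are $k\ge2$ independent elements of order two, then the only atoms over the support of $U=e_1\cdot\ldots\cdot e_k(e_1+\ldots+e_k)$ are $U$ and the squares of its terms. Hence $\LL(U^N)=\{N+(k-1)i\mid i\in[0,N/2]\}$. Let $V$ be the product of two such atoms, with $k=d$ and $k=d+1$, taken from complementary direct summands of $C_2^{2d+1}$. Then $\gcd\Delta(\supp(V))=1$, $\min\LL(V^N)=2N$, and $\LL(V^N)\subset2N+(d-1)\N_0+d\N_0$. Since $d^2-3d+1\notin(d-1)\N_0+d\N_0$, we can apply Lemma \ref{test}.
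\end{proof}

\begin{proposition}\label{four}
If $d\ge3$ is odd and $G$ contains a subgroup isomorphic to $C_4^{2d-1}\oplus C_2^{d+2}$, then $\MM(G,\Delta)\ge d(d-1)^2$.
\end{proposition}

\begin{proof}
Let $g_1,\ldots,g_{2d-1},e_0,\ldots,e_{d+1}$ be independent with $\ord(g_i)=4$ and $\ord(e_j)=2$, and put $g_{2d}=e_0-(g_1+\ldots+g_{2d-1})$. For $i\in[1,2d]$ we define
\[
a_i=g_i+e_1+\ldots+e_{d+1},\qquad b_i=-g_i,\qquad V_i=a_ib_ie_1\cdot\ldots\cdot e_{d+1},
\]
and we put $V=V_1\cdot\ldots\cdot V_{2d}$. A sequence $S$ over $\supp(V)$ has sum zero if and only if
\begin{itemize}
\item the numbers $\mathsf v_{a_i}(S)-\mathsf v_{b_i}(S)$ are all congruent to $0$ or all congruent to $2$ modulo $4$, and
\item $\mathsf v_{e_j}(S)\equiv\sum_i\mathsf v_{a_i}(S)\pmod2$ for all $j\in[1,d+1]$.
\end{itemize}
We claim that the atoms are
\[
a_ib_ia_{i'}b_{i'}\ \ (i=i'\text{ is allowed}),\quad V_i,\quad e_j^2,\quad a_i^4,\quad b_i^4,\quad\text{and}\quad\prod_{i=1}^{2d}c_i^2\ \text{ with }c_i\in\{a_i,b_i\}.
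\]
These sequences have sum zero, and none of them divides another. Let $S$ be a nontrivial zero-sum sequence and $\gamma=\sum_i\min\{\mathsf v_{a_i}(S),\mathsf v_{b_i}(S)\}$. If $\gamma\ge2$, then $S$ is divisible by a sequence of the first kind. If $\gamma=1$, then $\sum_i\mathsf v_{a_i}(S)$ is odd, so $S$ is divisible by some $V_i$. If $\gamma=0$, then $S$ is divisible by one of the remaining sequences. This proves the claim.

The equations $V_1^2=(a_1^2b_1^2)\prod_{j=1}^{d+1}e_j^2$ and $\big(\prod_ia_i^2\big)\big(\prod_ib_i^2\big)=\prod_i(a_i^2b_i^2)$ give the coprime differences $d$ and $2d-2$. Thus $\gcd\Delta(\supp(V))=1$.

Let $z$ be a factorization of $V^N$. Suppose that it contains the atom $e_1^2$ exactly $u$ times and that it has $x$ atoms of the last kind. Then it has $2dN-2u$ atoms of the form $V_i$, and it contains each $e_j^2$ exactly $u$ times. The remaining $4u-4dx$ terms lie in atoms of length four. Hence $u\ge dx$ and
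\[
|z|-2dN=-2u+(d+1)u+x+(u-dx)=d(u-x)+x\ge d(d-1)x .
\]
So $\min\LL(V^N)=2dN$, and $|z|-2dN\equiv-1\pmod d$ implies that $|z|-2dN\ge d(d-1)^2$. Lemma \ref{test} applies with $t=d(d-1)^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the first two statements we use setting (F). Let $A\in\mathcal B(G_0)$, $L=\LL(A)$, and $s=35\beta D=70D^2$. Since $D\ge3$ and $K\ge1$, we have
\begin{equation}\label{constant}
\lceil\mu(70Dk)\rceil+D\le72KDk\qquad\text{for all integers }k\ge D .
\end{equation}
Note that, if $\diam L\le M$ with $M\in\N$, then the interval in \eqref{sat} is empty, so that \eqref{sat} holds with the difference $1\in\Delta^*(G)$.

\smallskip
1. By Lemma \ref{criterion} and \eqref{constant}, it suffices to verify \eqref{sat} with $M=\lceil\mu(s)\rceil$ and some difference in $\Delta(G)$. We may suppose that $\diam L>\mu(s)$. Let $d$ and $X$ be as in Proposition \ref{upper}. Since $AX^{-1}$ is $d$-congruent but not $0$-congruent, some multiple $d'$ of $d$ lies in $\Delta(G)$. As $L+d'\Z\subset L+d\Z$ and $s\le\mu(s)$, the inclusion \eqref{middle} implies \eqref{sat} for $d'$. Finally, recall that $K\le D/2$.

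\smallskip
2. Put $s'=70D|G|\ge s$. It suffices to verify \eqref{sat} with $M=\lceil\mu(s')\rceil$ and some difference in $\Delta^*(G)$. We may suppose that $\diam L>\mu(s')$. Let $d$ and $X$ be as in Proposition \ref{upper}, and let
\[
G_1=\{g\in G_0\mid\mathsf v_g(AX^{-1})\ge2D\}.
\]
Every switch over $G_1$ divides $AX^{-1}$. By \eqref{local}, every sequence over $G_1$ is therefore $d$-congruent, so $\Delta(G_1)\subset d\Z$. We obtain a sequence over $G_1$ by deleting at most $|X|+2D|G|\le s'$ terms from $A$. By Lemma \ref{removal}.2 this sequence is not $0$-congruent, and hence $\Delta(G_1)\ne\emptyset$. Thus $\min\Delta(G_1)\in\Delta^*(G)$ is a multiple of $d$, and \eqref{middle} implies \eqref{sat} for this difference.

\smallskip
3. Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r=n$, and let $r_0$ be a sufficiently large absolute constant. Proposition \ref{cyclic} shows that $\MM(G,\Delta)+1\ge n^2/3000$, which is trivial for $n\le54$. If $r\le r_0$ or $n\ge r^2$, then $nr^2\le r_0^2n^2$ and we are done. So suppose that $r>r_0$ and $n<r^2$. It suffices to bound $\MM(G,\Delta)$ from below by a constant multiple of $nr^2$.

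\smallskip
\noindent CASE 1: $n\in\{2,4\}$.

Then $G$ contains $C_2^r$, and we apply Proposition \ref{two} with $d=\lfloor(r-1)/2\rfloor$.

\smallskip
\noindent CASE 2: $n\notin\{2,4\}$.

Let $p$ be a prime dividing $n_1$. Put $q=n$ if $n\ne2p$, and $q=p$ if $n=2p$. Then $q\ge\max\{3,n/2\}$, $q\ne2p$, and $G$ contains $C_p^{r-1}\oplus C_q$. The integer $\nu=q/p-2$ satisfies $0<|\nu|<r^2$. Let $y=\lfloor(r-2)/8\rfloor$. By Bertrand's postulate there are three distinct primes in $[y+1,8y]$. Their product exceeds $y^3>r^2$, so one of them, say $d$, does not divide $\nu$. Since $d+1\le r-1$, Proposition \ref{mixed} yields $\MM(G,\Delta)>ny^2/4-r$, which is at least a constant multiple of $nr^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $n=\exp(G)$ and $r=\mathsf r(G)$.

1. By Proposition \ref{known}.2,
\[
\DD(G)\le nr(1+\log n)\le2n^{3/2}r\le n^2+nr^2 .
\]
So both claims follow from Theorem \ref{main}.3.

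2. We have $\DD(C_4^r)=3r+1$. The upper estimates follow from Theorem \ref{main}.1. The lower estimates follow from Proposition \ref{four}, applied to $C_4^r$ and the largest odd $d$ with $3d+1\le r$.

3. For $p$-groups we have $n\le\DD(G)\le rn$ and $\KK(G)\le r+1$. If $G$ is moreover cyclic, then $|G|=\DD(G)=n$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may remove $0$ from $G_0$. Since $\Delta(G_0)\ne\emptyset$, some atom has length at least three, so we are in setting (A). Let $L\in\mathcal L(G_0)$ and $M=\mu(35\beta D)=35D^4$. If $\diam L\le M$, then \eqref{sat} holds for every difference. Otherwise Proposition \ref{upper} gives a number $d$ that satisfies \eqref{middle} and has a multiple in $\Delta(G_0)$, and \eqref{sat} holds for this multiple. By Lemma \ref{criterion}, $L$ is an AAMP with bound $35D^4+D\le36D^4$.
\end{proof}

\begin{remark}\label{rem}~

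1. The two ends of a set of lengths behave differently. In setting (F), \eqref{middle} shows that the irregular end part has size $O(\DD(G)^2)$ for every group, and the example in Proposition \ref{cyclic} attains this order. Cubic growth occurs only in the initial part.

2. If $G$ embeds into $C_3^3$ or $C_4^3$, then $\Delta^*(G)\subset\{1,2\}$ and all sets of lengths are almost arithmetical progressions with some unspecified bound (\cite[Theorem 1.1.2 and its proof]{GS}). Theorem \ref{main}.2 supplies an explicit value for this bound, although a crude one.

3. Three questions are left open. First, we do not know whether $|G|$ can be replaced by $\DD(G)$ in Theorem \ref{main}.2. The proof shows that the bound $72\,\KK(G)\DD(G)^2$ holds with a difference in $\Delta^*(G)$ for all sets of lengths whose diameter exceeds $72\,\KK(G)\DD(G)|G|$, so only finitely many sets, up to translation, are in question. Second, our estimates do not determine the order of $\MM(G)$ for every single group. They place $\MM(C_2^r)$ between the orders $r^2$ and $r^3$, and, for general $n$, they place $\MM(C_n)$ between the orders $n^2$ and $n^2\log n$. Third, the optimal exponent in Theorem \ref{general} lies between three and four, and we have not determined it.
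\end{remark}

\end{document}
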